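# Ballistic transport just above the delocalization transition of repelling particles in a periodic box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study repelling particles in a periodic box at an energy $E=E_c+\epsilon$ slightly above the delocalization threshold. For two particles with the truncated Lennard-Jones force, we prove that on an explicit log-periodic set of energies a fixed fraction of the flux over the saddle point moves ballistically forever. The mean square displacement then grows as $Kt^2$, with $K$ of exact order $\epsilon/|\ln\epsilon|$. This set extends into the windows where the straight motion is unstable. For $m+1$ degrees of freedom the order becomes $\epsilon^m/|\ln\epsilon|$. As an application, a ring of any number of particles on a substrate has a positive measure of invariant tori on which all particles jump simultaneously.

## I. Introduction

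Regular islands are known to spoil normal diffusion in periodic potentials. This was seen numerically in the egg-crate potential [1] and in soft Lorentz gases [2,3]. Ballistic motion of positive measure has been proved at high energy [4], and islands have been constructed for steep potentials and for many particles at high energy [5]. Sakaguchi [6] simulated the opposite regime, where repelling particles have just enough energy to leave their cells. For two particles he found two branches of the jump frequency. He related them to an infinite alternation of the stability of a straight motion, which he explained by a piecewise constant approximation. With more particles he found simultaneous jumps, and he expected the islands to lose importance.

The linear alternation goes back to Churchill, Pecelli and Rod [7]. Brack and coworkers obtained its scaling constants and studied the traces of the bifurcating orbits [8]. For two degrees of freedom, Lerman [9] and Mielke, Holmes and O'Reilly [10] described the return map near a saddle-center loop by a logarithmic twist and a linear map. Grotta Ragazzo [11] related the linear map to a scattering problem and used invariant curves to prove stability of the loops for weak reflection. That is the closest work to ours. Elliptic orbits near related connections [12] and homoclinic orbits in higher dimensions [13] have also been studied.

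In this paper we pass from the stability of one orbit to a transport law for the whole energy surface. We obtain matching upper and lower bounds, without a smallness assumption on the reflection and in any number of degrees of freedom. To our knowledge this law is new, as are the invariant tori behind it in higher dimensions. The form of the return map is taken from [9–11], but we derive it without normal forms.

In §II we treat two particles. In §III we treat many degrees of freedom and simultaneous jumps.

We consider
$$H=\tfrac12(|p_x|^2+p_y^2)+V(x,y),$$
where $x$ has $m$ components and ranges over a torus or a bounded domain. The potential has period $L$ in $y$. It tends to $+\infty$ at its singularities and at the boundary, and has a locally Lipschitz gradient elsewhere. It is smooth near the line $x=0$, except for the cutoff treated in §II D. We assume:

- **(A1)** $\nabla_xV(0,y)=0$ and $V_{xx}(0,y)=\mathrm{diag}(b_1(y),\dots,b_m(y))$. The functions $V(0,y)$ and $b_j(y)$ are even.
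- **(A2)** With $E_c=V(0,0)$, the function $W(y)=E_c-V(0,y)$ is positive for $0<y<L$, and $W''(0)=\nu^2>0$.
- **(A3)** $V(x,0)>E_c$ for $x\ne0$, and $b_j(0)=\omega_j^2>0$.

The sections $y\in L\mathbb Z$ are called gates. They are closed for $E<E_c$, and for $E>E_c$ the straight motion $x=0$ passes through all of them. We put $\gamma_j=\omega_j/\nu$ and $T=\nu^{-1}|\ln\epsilon|$.

Let $\langle\cdot\rangle$ be the microcanonical average and $\bar v$ the time average of $\dot y$. By the ergodic theorem,
$$K(E)=\lim_{t\to\infty}t^{-2}\langle(y(t)-y(0))^2\rangle=\langle\bar v^2\rangle .$$
If $K>0$, the diffusion constant is infinite. Let $\Omega$ be the Liouville volume of the energy surface per period, and $\Phi$ the one-way flux through a gate. By (A3), $\Phi$ is asymptotically the volume of an ellipsoid [14]. We define
$$K_*=\frac{2L^2\Phi}{\Omega T},\qquad \Phi=(1+o(1))\frac{(2\pi\epsilon)^m}{m!\,\omega_1\cdots\omega_m}.\tag{1}$$
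Thus $K_*$ is of order $\epsilon^m/|\ln\epsilon|$.

On the separatrix $\dot y=\sqrt{2W}$, $y(0)=L/2$, the transverse deviations obey
$$\ddot\xi+b_j(y(t))\,\xi=0.\tag{2}$$
This is a scattering problem with wave number $\omega_j$. Let $s_j$ be the modulus of the ratio of the reflected to the transmitted amplitude, and let $\delta_j=\arctan s_j$. The energy enters through the phases
$$\theta_j=\gamma_j|\ln\epsilon|+\theta_j^0 \pmod{2\pi},$$
where the constants $\theta_j^0$ are fixed in §II C. The density of a set of energies always means its lower density in the variable $|\ln\epsilon|$.

We say that the **threshold law** holds on a set of phases if every compact subset $C$ has a constant $\beta>0$ with the following property. For all small $\epsilon$ with $\theta\in C$, at least the fraction $\beta$ of $\Phi$ is carried by orbits that never turn back and cross each cell in time $T+O(1)$, and
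$$\beta K_*\le K\le(1+o(1))K_*.\tag{3}$$

## II. Ballistic transport in a two-particle system

### A. The threshold law

In suitable units, the pair potential of [6] is $U(r)=(r^{-6}-1)^2$ for $r<1$ and zero for $r\ge1$. With the center of mass fixed, the relative coordinate moves in
$$V(x,y)=\sum_{i,j\in\mathbb Z}U\big(|(x-h-iL,\;y-jL)|\big),\qquad h=L/2.\tag{4}$$
Here $m=1$, and we drop the mode index.

**Theorem 1.** *Let $m=1$.*

*(a) The monodromy matrix of the straight motion has trace $2\cos\theta/\cos\delta+o(1)$.*

*(b) Let $s>0$ and $\ell=\gamma\ln(1+1/(s\gamma))$. The threshold law holds for*
$$\delta-\ell<\theta<\pi-\delta\pmod\pi,$$
*apart from at most four values in $(\delta-\ell,\delta)$. Hence $K>0$ on a set of energies of density at least $\min\{1,(\pi-2\delta+\ell)/\pi\}$.*

*(c) If $e^{2\delta/\gamma}<2$ and $2s\gamma(e^{2\delta/\gamma}-1)<1$, the law holds at every energy slightly above $E_c$, with a single $\beta$.*

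*(d) These statements apply to (4) for $1<L<2$, $L\ne\sqrt2$. Moreover, $s>0$ for $L=1.2$ and for all $L\in(\sqrt2,2)$.*

For (4) we have $\gamma^2=-hU''(h)/U'(h)=(13-7h^6)/(1-h^6)$. Parts (a) and (d) therefore prove the infinite alternation at the box size $L=1.2$ of [6], with ratio $e^{\pi/\gamma}\approx2.37$. The straight motion is unstable for $|\theta|<\delta \pmod\pi$, and (b) shows that ballistic transport continues into each such window.

An example of (c) is the potential of [1], $V=\frac32(\cos y-\cos x)-\frac12\cos x\cos y$. Equation (2) has $b=2-\mathrm{sech}^2t$, so $\gamma=\sqrt2$ and [15]
$$s=\cosh(\sqrt3\pi/2)/\sinh(\sqrt2\pi),\qquad 0<s<0.18 .$$
Both inequalities in (c) hold. The stability alternates infinitely often, yet the diffusion constant is infinite at every energy near the threshold.

The derivations in §II B and §II C are valid for every $m$.

### B. Flux through the gate

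By (A3), a phase point on a gate is within $O(\sqrt\epsilon)$ of the saddle equilibrium. Near that equilibrium, the quantity $Z^2=\nu^2y^2+p_y^2+\sum(\omega_j^2x_j^2+p_j^2)$ satisfies $|\dot Z|\le\nu Z+O(Z^2)$. Leaving a fixed neighborhood therefore takes at least the time $T/2-O(1)$, both forward and backward.

Visits to different gates are thus separated by at least $T-O(1)$, and $|\bar v|\le L/(T-O(1))$. The mean rate of gate crossings is $2\Phi/\Omega$, so $\langle|\bar v|\rangle\le2L\Phi/\Omega$. Multiplying these two estimates proves the upper bound in (3), at all small $\epsilon$.

Conversely, suppose that an invariant set carries the flux $\beta\Phi$ and crosses each cell forward in time $T+O(1)$. Together with its time reverse, it has volume $2\beta\Phi(T+O(1))$, and on it $|\bar v|=L/(T+O(1))$. Hence $K\ge(1+o(1))\beta K_*$. It remains to construct such sets.

### C. Passage from gate to gate

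Put $z_j=(\omega_jx_j-ip_j)/\sqrt{2\epsilon}$ and $Q=|z|^2$. We scale the symplectic form so that the Hamiltonian field of $Q$ is $X_Q=(i\omega_jz_j)$. The forward half of the gate tends to the ball $Q<1$. Let $P_\epsilon$ be the map from one gate to the next, and define
$$(Az)_j=c_jz_j+s_j\bar z_j,\qquad F_\theta(z)_j=e^{i[\theta_j-\gamma_j\ln(1-|Az|^2)]}(Az)_j,\tag{5}$$
where $c_j=1/\cos\delta_j$.

**Lemma.** *After conjugation by a symplectic map preserving $|z|$, the difference $P_\epsilon-F_{\theta(\epsilon)}$ tends to zero with all derivatives on compact subsets of $\{|z|<1,\ |Az|<1\}$. The corresponding orbits have $p_y>0$ and cross the cell in time $T+O(1)$.*

*Proof.* Let $\mathcal H=\epsilon^{-1}[\frac12|p_x|^2+V(x,y)-V(0,y)]$. With $y$ as the independent variable,
$$\frac{dz}{dy}=\frac{X_{\mathcal H}}{\sqrt{2W+2\epsilon(1-\mathcal H)}}.\tag{6}$$
Fix a small $\eta$ and consider $0\le y\le\eta$. There $\mathcal H-Q=O(y+\sqrt\epsilon)$ with all $z$-derivatives. Replacing $\mathcal H$ by $Q$ in (6) gives the explicit flow
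$$z_j\mapsto e^{i\omega_j\tau(y,Q)}z_j,\qquad \tau(y,Q)=\int_0^y\frac{dy'}{\sqrt{2W+2\epsilon(1-Q)}} .$$
On compact subsets of $Q<1$, all $Q$-derivatives of $\tau$ are bounded uniformly in $\epsilon$. The substitution $y'=\sqrt\epsilon\,u$ gives
$$\partial_Q\tau(\eta,Q)\to\int_0^\infty\frac{du}{[\nu^2u^2+2(1-Q)]^{3/2}}=\frac1{2\nu(1-Q)},$$
and the higher derivatives converge likewise.

The two vector fields differ by $O(y+\sqrt\epsilon)/\sqrt{W+\epsilon}=O(1)$, with all $z$-derivatives. By variation of constants, the true map on $[0,\eta]$ is a map $\mathrm{id}+O(\eta)$ followed by the explicit flow.

Let $T_\epsilon=T+\mathrm{const}+o(1)$ be the crossing time of the straight motion, and let $t_\eta=\int_\eta^{L/2}dy/\sqrt{2W}$. Write $R(t)=\mathrm{diag}(e^{i\omega_jt})$ and
$$G(z)_j=e^{\frac i2[\omega_jT_\epsilon-\gamma_j\ln(1-Q)]}z_j .$$
The explicit flow at $y=\eta$ equals $R(-t_\eta)G+o(1)$. The interval $[L-\eta,L]$ is treated in the same way, backward from the next gate.

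On $[\eta,L-\eta]$, Eq. (6) is regular. Its solution map converges to the transfer matrix $M_\eta$ of (2) from $-t_\eta$ to $t_\eta$. Thus
$$G^{-1}P_\epsilon G^{-1}=R(-t_\eta)M_\eta R(-t_\eta)+O(\eta)+o(1).$$
We let $\epsilon\to0$ and then $\eta\to0$. Since $b_j-\omega_j^2$ decays exponentially in $t$, the matrix converges to the scattering transfer matrix of (2).

After a constant rotation of each $z_j$, that matrix acts as $e^{i\varphi_j}(c_jz_j+s_j\bar z_j)$. So $GP_\epsilon G^{-1}$ approaches (5), with $\theta_j=\omega_jT_\epsilon+\varphi_j+o(1)$. This defines $\theta^0_j$. Finally, $p_y^2=2W+O(\epsilon)$ throughout, and $p_y^2\ge2W+\mathrm{const}\cdot\epsilon$ near the gates. This gives the crossing time. ∎

The linear part of $F_\theta$ has traces $2c_j\cos\theta_j$, which proves Theorem 1(a). Note also that $F_\theta$ is its linear part followed by the time-one map of the Hamiltonian
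$$-\frac1\nu\int_0^Q\ln(1-q)\,dq=\frac{Q^2}{2\nu}+O(Q^3).\tag{7}$$
This nonlinearity comes from the passage time and does not vanish with $\epsilon$.

### D. The truncated potential

We first check the assumptions for (4). Symmetry gives (A1). On the gate, $V=U(h-x)+U(h+x)$ is convex and even, with $U''(h)>0$. This gives (A3).

For (A2), write $U(r)=u(r^2)$. On $[0,h]$,
$$V(0,y)=2u(h^2+y^2)+2u(h^2+(L-y)^2).$$
The second term is present only for $y>L-\sqrt{1-h^2}>h/4$. We have $u'(\rho)=-6\rho^{-7}(1-\rho^3)$ for $\rho<1$. The function $y(h^2+y^2)^{-7}$ is unimodal, with its maximum at $h/\sqrt{13}$, and it is larger at $h/4$ than at $h$. So the slope of the first term dominates, and $V(0,y)$ is nonincreasing on $[0,h]$. It has a nondegenerate maximum at $0$, and (A2) follows.

The force is only Lipschitz at the cutoff. The straight motion crosses cutoff circles transversally, two at a time, and nearby orbits cross them in either order. We show that the passage map is nevertheless $C^{3,1}$, that is, it has Lipschitz third derivatives.

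Continue an incoming orbit $q(t)$ analytically, ignoring the two circles. Let $t_1,t_2$ be the times at which it meets them, and let $\sigma=t_2-t_1$. This is an analytic function of the data. We have $d\sigma\ne0$, because a sideways shift advances one crossing and delays the other.

Crossing circle $i$ adds an analytic force $f_i$ that vanishes on that circle. Define analytic maps $M_{12}$ and $M_{21}$ by switching on these forces in the indicated order, integrating backward when necessary. The true map is $M_{12}$ for $\sigma\ge0$ and $M_{21}$ for $\sigma\le0$.

During times of order $\sigma$ we have $f_i=O(\sigma)$, so positions deviate from $q(t)$ by $O(\sigma^3)$. In either order, the position and velocity at $t_*=\max(t_1,t_2)$ differ from those of $q$ by
$$\sum_i\int_{t_i}^{t_*}(t_*-t,\,1)\,f_i(q(t))\,dt+O(\sigma^4).$$
Hence $M_{12}-M_{21}$ is divisible by $\sigma^4$. The true map is $M_{21}$ plus $\max(\sigma,0)^4$ times an analytic map, so it is $C^{3,1}$.

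The map across $[\eta,L-\eta]$ is therefore bounded in $C^{3,1}$ and fixes $x=p_x=0$. After scaling by $\sqrt\epsilon$, it converges in $C^{3,1}$ to its linear part. Near the gates $V$ is analytic. The Lemma thus holds for (4) with convergence in $C^{3,1}$.

### E. Ballistic islands

We use the twist theorem of Herman and Rüssmann [16]. Let $(\phi,J)\mapsto(\phi+g(J),J)$ be a smooth map of an annulus with $g'\ne0$, and let $p>3$. Then every sufficiently $C^p$-close map with the intersection property has an invariant curve encircling the annulus. We take $p=7/2$.

Call a phase $\theta_*$ *good* if, in rescaled coordinates around a fixed point, a sequence of even iterates of $F_{\theta_*}$ converges in $C^4$ to such a twist map on an annulus.

For a good phase, fix a sufficiently late iterate $n$ in this sequence. When $\epsilon$ is small and $\theta(\epsilon)$ is near $\theta_*$, the Lemma lets us apply the twist theorem to $P_\epsilon^n$. The intersection property follows from area preservation on a disc. The invariant curve encloses an invariant region, whose area in $z$ is bounded below.

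By §II B and compactness, the threshold law holds on the good phases. Since $F_{\theta+\pi}=-F_\theta$ and $F_\theta$ is odd, goodness has period $\pi$.

If $s=0$, then $F_\theta$ is itself an integrable twist map, and the argument applies at every phase. Suppose now that $s>0$. There are three cases.

**The interval $\delta<\theta<\pi-\delta$.** The linear part at the origin is conjugate to a rotation by an angle $\mu$. By (7), the quartic Birkhoff normal form is the average of $Q^2/(2\nu)$ over rotations by multiples of $\mu$. This is a positive quartic form, also at resonances. Its level curves are closed, and their period is proportional to the inverse square root of the level.

Take even $n\to\infty$ with $n\mu\to0\pmod{2\pi}$, and rescale by $n^{-1/2}$. Then $F_\theta^n$ converges to the time-one map of this form, which is a twist map. So $\theta$ is good.

**The endpoint $\theta=\delta$.** In suitable symplectic coordinates, the linear part is the time-one map of $a\xi_2^2/2$ with $a\neq0$. Following it by the flow of $Q$ for a time $t$ gives the trace $2-ta\,\partial_{\xi_1}^2Q+O(t^2)$. This trace also equals $2\cos(\delta+\omega t)/\cos\delta$, so $a>0$.

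As in [17], rescale $\xi_1$ by $n^{-1}$ and $\xi_2$ by $n^{-2}$. By (7), $F_\theta^n$ converges to the time-one map of $a\xi_2^2/2+a'\xi_1^4$ with $a'>0$. This is again a twist map.

**The interval $\delta-\ell<\theta<\delta$.** Put
$$\Lambda=e^{(\delta-\theta)/\gamma},\qquad k=4s\gamma(\Lambda-1)\in(0,4).$$
Substitution in (5) shows that the point with $Q_*=1-1/\Lambda$ and $\arg z=\phi_*=\pi/4+\delta/2$ is fixed.

At the angle $\phi=\phi_*-\psi/(4s)$, the map $A$ multiplies $Q$ by
$$c^2+s^2+2cs\cos2\phi=1+\psi+\frac{\psi^2}4-\frac{\psi^3}{24s^2}+\cdots .$$
This factor equals $e^d$ when
$$\psi=\mathcal E(d)=d+\frac{d^2}4+\frac{d^3}{24\sin^2\delta}+\cdots .$$
The reflection $\phi\mapsto\pi/2-\phi$ conjugates $A$ to $A^{-1}$. Matching the angles before and after the twist then gives a recurrence for $v_n=\ln(Q_n/Q_*)$:
$$\mathcal E(v_{n+1}-v_n)+\mathcal E(v_{n-1}-v_n)+kv_n+\frac{k\Lambda}2v_n^2+\frac{k\Lambda(2\Lambda-1)}6v_n^3+O(v_n^4)=0 .$$
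The fixed point is elliptic, with $2\cos\mu=2-k$. For $k\ne2,3$ there is no resonance up to order four.

To compute the Birkhoff coefficient, insert
$$v_n=2a\cos n\mu'+a^2(\alpha_0+2\alpha_2\cos2n\mu')+O(a^3).$$
The second order gives
$$\alpha_0=-(1+\Lambda),\qquad \alpha_2=\frac{k+2\Lambda-2}{4(3-k)} .$$
The first harmonic at third order gives $2-2\cos\mu'=k+k\Gamma a^2$ to this accuracy, where
$$\Gamma=\frac{(k+2\Lambda-2)(4-k+2\Lambda)}{8(3-k)}-\frac{3\Lambda}2-\frac k{8\sin^2\delta}.\tag{8}$$
If $\Gamma\neq0$, the rescaling of the first case shows that $\theta$ is good.

Since $\Lambda=1+k/(4s\gamma)$, the product $(3-k)\Gamma$ is a polynomial in $k$ of degree at most two. It equals $-9/2$ at $k=0$, so it has at most two zeros. With $k=2,3$ these are the four exceptions, and (b) is proved.

If $k<2$ and $\Lambda<2$, the first term of (8) is at most $\Lambda(1+\Lambda)/2<3\Lambda/2$, so $\Gamma<0$. The hypotheses of (c) ensure these two inequalities throughout $-\delta\le\theta<\delta$. Every phase is then good, and (c) is proved.

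### F. The reflection does not vanish

It remains to prove the last assertion of (d). For $t\ge0$, let $r$ be the distance to the next gate, and put $\rho=h^2+r^2$ and $v=\sqrt{2W}$. After some time $t_1$, only the two scatterers at that gate act. Then
$$b=B(r)=24\rho^{-8}\Pi(\rho),\qquad \Pi=14h^2-\rho-8h^2\rho^3+\rho^4,$$
$$\kappa:=\dot b/b=v\chi(r),\qquad \chi=\frac{2r}{\rho}\Big(8-\frac{\rho\Pi'}\Pi\Big).$$
For $h>1/2$ and $0<\rho\le1$, the function $\Pi$ is positive and decreasing, and $-\rho\Pi'$ is increasing. Consequently
$$\alpha:=\frac\kappa{4\sqrt b}\ \propto\ v\,r\rho^3\,\Pi^{-1/2}\Big(8-\frac{\rho\Pi'}\Pi\Big)$$
decreases to zero as $t\to\infty$.

Let $f\sim\omega^{-1/2}e^{i\omega t}$ be the outgoing solution of (2), so that $\mathrm{Im}(\bar f\dot f)=1$. Put $I=|f|^2$ and
$$n=b^{-1/2}|\dot f|^2+b^{1/2}|f|^2-2+\alpha\dot I .$$
Then $n\ge\alpha\dot I$, and differentiation gives $\dot n=\dot\alpha\dot I$. Since $n$ and $\dot I$ vanish at infinity, $n/\alpha\to0$. Also
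$$\frac d{dt}\frac n\alpha=\frac{\dot\alpha(\alpha\dot I-n)}{\alpha^2}\ge0,$$
so $n\le0$. Equivalently, $\zeta=\dot f/f$ lies in the closed disc with center $-\kappa/4+i\sqrt b$ and radius $\kappa/4$.

Let $\xi_e$ and $\xi_o$ be the even and odd solutions, with $\xi_e(0)=\dot\xi_o(0)=1$. Let $\zeta_e<\zeta_o$ be their logarithmic derivatives at $t_1$. Write $b_1,\kappa_1$ for the values just after $t_1$.

If $s=0$, then $|f|$ is even, because $b$ is. So $f$ is proportional to $\xi_e+i\varsigma\xi_o$ with $\varsigma$ real, and $\zeta(t_1)$ lies on the circle with diameter $[\zeta_e,\zeta_o]$. Comparing centers and radii, this circle misses the disc if
$$-\zeta_e\,(\zeta_o+\kappa_1/2)<b_1.\tag{9}$$
Thus (9) implies $s>0$.

For $L>\sqrt2$, we have $b=0$ on $[0,t_1)$. Hence $\zeta_e=0$, and (9) holds.

For $L=1.2$, the time $t_1$ corresponds to $r=0.4$ and $\rho=0.52$. The formulas above give
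$$\chi(0.4)>12.83,\qquad v(t_1)>38.99,\qquad \kappa_1>500,\qquad b_1<18900 .$$
The speed never exceeds $2(h^{-6}-1)<41$, so $1/t_1<205$.

On $[0.4,0.8]$ we have $r/\rho\ge0.4/0.52$, hence $\chi(r)\ge\chi(0.4)$ and $B(r)\le b_1e^{-\chi(0.4)(r-0.4)}$. For $0<t<t_1$, we have $b=B(r)+B(L-r)$ and $v\ge v(t_1)$. Therefore
$$\int_0^{t_1}b\,dt\le\frac{b_1}{\kappa_1},\qquad\int_0^{t_1}(t_1-t)\,b\,dt\le\frac{b_1}{\kappa_1^2}<0.076 .$$
It follows that $0.924<\xi_e\le1$ on $[0,t_1]$ and $0\le-\zeta_e\le b_1/(0.924\,\kappa_1)$. The solution $\xi_o$ is positive and concave there, so $\zeta_o\le1/t_1$. The left side of (9) is at most $b_1(0.41+0.5)/0.924<b_1$. This completes the proof of Theorem 1.

## III. Simultaneous jump motions of any number of particles

### A. Invariant tori in many degrees of freedom

For $m>1$, invariant tori no longer enclose a region, so the tori themselves must have positive measure. The twist in (5) depends on the single quantity $Q$ and is degenerate. We show that reflection removes this degeneracy.

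**Theorem 2.** *Suppose that all $s_j>0$, and that no function occurs more than twice among $b_1,\dots,b_m$. Label the distinct functions by $k$. Then the threshold law holds on an open subset of full measure of*
$$\mathcal S=\{\theta:\ |\cos\theta_k|<\cos\delta_k\ \text{for all }k\},$$
*and the ballistic flux in it is carried by invariant tori. If the $\gamma_k$ are rationally independent, the stability of the straight motion alternates infinitely often, and $K>0$ on a set of energies of density at least $\prod_k(1-2\delta_k/\pi)>0$.*

*Proof.* Fix $\theta\in\mathcal S$. Choose linear symplectic coordinates $w_j$ in each plane, the same for equal modes, in which the linear part of $F_\theta$ is $w_j\mapsto e^{i\mu_k}w_j$. Here $\cos\mu_k=\cos\theta_k/\cos\delta_k$. After a further rotation,
$$Q=\sum_k\Big(a_kS_k+d_k\,\mathrm{Re}\sum_{j\in k}w_j^2\Big),\qquad S_k=\sum_{j\in k}|w_j|^2 .$$
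We have $d_k\ne0$. Otherwise the linear part would preserve $|z_j|$, contrary to $s_k>0$.

The map $\theta\mapsto\mu$ is a local diffeomorphism. So excluding resonances among the $\mu_k$ up to any fixed order leaves an open set of full measure.

For a double mode, put $w_\pm=(w_j\pm iw_{j'})/\sqrt2$ and $M_k=|w_+|^2-|w_-|^2$. For a simple mode, put $M_k=0$. The map $F_\theta$ commutes with $w_\pm\mapsto e^{\pm i\alpha}w_\pm$ for each double mode separately, and Birkhoff normalization preserves these symmetries. (Rink [18] uses symmetry similarly for periodic chains.)

Every surviving monomial is invariant under these rotations and under the common phase rotation of each mode. It is therefore a function of the $m$ actions $J$, namely the $|w_\pm|^2$ and the $|w_j|^2$ of the simple modes. The normal form is thus integrable to the chosen order.

By (7), its quartic part is $1/(2\nu)$ times the phase average
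$$\overline{Q^2}=\Big(\sum_ka_kS_k\Big)^2+\frac12\sum_kd_k^2\,(S_k^2-M_k^2).\tag{10}$$
Here we used $w_j^2+w_{j'}^2=2w_+w_-$. The form (10) is positive definite in the $S_k$ and negative definite in the $M_k$ of the double modes. Hence it is nondegenerate.

We now use the KAM theorem [19] in the following form, obtained with Diophantine constant $\tau^2$. There are exponents $l,M$, depending only on $m$, with this property. Let $\mathcal N(J)$ be a polynomial with $\det\mathcal N''(0)\ne0$, and let $\tau$ be small. Then every exact symplectic map within $\tau^M$ in $C^l$ of
$$(\phi,J)\mapsto(\phi+\mathcal N'(J),J),\qquad J\in[\tau,2\tau]^m,$$
has invariant tori filling at least half of this domain.

Choose the order of the normal form so high that its remainder is $o(\tau^M)$ in this norm, and then fix $\tau$. By the Lemma, the theorem applies to $P_\epsilon$ for small $\epsilon$ and nearby phases. Exactness holds because $P_\epsilon$ is symplectic on a ball. The tori have a volume in $z$ that is bounded below. Compactness and §II B now give the threshold law.

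For rationally independent $\gamma_k$, the phases equidistribute as $|\ln\epsilon|\to\infty$. The set $\mathcal S$ has relative measure $\prod_k(1-2\delta_k/\pi)$, which lies strictly between 0 and 1. Together with the traces $2c_k\cos\theta_k+o(1)$, this proves the last assertions. ∎

### B. $N$ particles on a ring

Consider $N$ ordered particles in a periodic interval of length $Na$, where $1/2<a<1$:
$$H=\sum_{i=1}^N\Big[\tfrac12p_i^2+U(q_{i+1}-q_i)+\lambda\Psi(q_i)\Big],\qquad q_{i+N}=q_i+Na .$$
The repulsion $U$ is that of §II A. The substrate $\Psi$ is smooth and even, with period $a$. We assume $\Psi(q)<\Psi(0)$ for $0<q<a$, and $\Psi''(0)=-\nu_0^2<0$.

**Theorem 3.** *Suppose that $\Psi$ is not a constant plus a pure cosine. For every $N\ge2$ and all but countably many sufficiently small $\lambda>0$, all conclusions of Theorem 2 hold with $m=N-1$ and $E_c=NU(a)+N\lambda\Psi(0)$.*

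On the resulting tori, the displacements $q_i-ia$ differ from one another by $O(\sqrt\epsilon)$. All $N$ particles therefore jump together, forever in the same direction, at the rate $(1+o(1))\nu/|\ln\epsilon|$.

*Proof.* Let $y=N^{-1/2}\sum(q_i-ia)$, and let $x$ consist of the remaining real Fourier components of the displacements. Then $L=\sqrt Na$, and (A1) and (A2) hold with $\nu^2=\lambda\nu_0^2$ and
$$b_k=\varpi_k^2+\lambda\Psi''(y/\sqrt N),\qquad\varpi_k^2=4U''(a)\sin^2(\pi k/N),\qquad1\le k\le N/2 .$$
Each function occurs at most twice.

The pair energy is convex in $x$ on a bounded simplex, with a nondegenerate minimum at $x=0$. It therefore exceeds this minimum by at least $\mathrm{const}\cdot|x|^2$. On the gate, the substrate energy varies by $O(\lambda|x|^2)$. This proves (A3) for small $\lambda$.

The functions $\omega_k(\lambda)=(\varpi_k^2-\lambda\nu_0^2)^{1/2}$ have distinct branch points, so they are linearly independent. Each rational relation among them thus holds only at isolated values of $\lambda$.

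In the time $\sqrt\lambda\,t$, the separatrix solves $\ddot q=-\Psi'(q)$, and (2) becomes
$$-\ddot\xi-g(t)\xi=(\omega_k^2/\lambda)\,\xi,\qquad g=\Psi''(q(t))-\Psi''(0).$$
The function $g$ is independent of $\lambda$ and $k$. Since $\Psi$ is even, $g=O(e^{-2\nu_0|t|})$. The reflection amplitude is analytic in the positive wave number. Hence all $s_k>0$ outside a countable set of $\lambda$, unless the reflection vanishes identically.

In that case the trace formula [20] gives $g=4\sum_l\kappa_l\psi_l^2$, where the $\psi_l$ are the normalized bound states, with energies $-\kappa_l^2$. The positive function $\dot q$ is the ground state, and has $\kappa=\nu_0$. Any other bound state would have $\kappa_l<\nu_0$, and its square would decay more slowly than $g$.

So $g$ is proportional to $\dot q^2=2(\Psi(0)-\Psi)$. This is a linear second-order equation for $\Psi$ with constant coefficients. It makes $\Psi$ a constant plus a cosine, which was excluded. ∎

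### C. Two particles in a cubic box

Theorem 2 also applies without a substrate. Take two particles in a periodic cube with $2/\sqrt3<L<\sqrt2$, and smooth $U$ in a sufficiently thin shell around $r=1$. The line $x=0$ joins the centers of opposite faces of the lattice of scatterers.

We check the hypotheses before smoothing. Since $3h^2>1$, at most one layer of four scatterers acts on the line at a time, and none acts at the cell center. This gives (A2). Symmetry gives (A1), with
$$b_1=b_2=48\rho^{-8}\Pi(\rho),\qquad\rho=2h^2+r^2<1 .$$
The argument of §II F applies with $\zeta_e=0$, so $s>0$.

In either coordinate on a face, the potential is a sum of terms $u(C+r^2)+u(C+(L-r)^2)$ with $C\ge0$, where $r\le h$ is the distance from an edge. The second part is present only if $r>L-1+C/2\ge\sqrt{C/13}$. In that range $r(C+r^2)^{-7}$ decreases, so each term is nonincreasing toward the center. Together with $b_j(0)>0$, this gives (A3).

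Mollification leaves a neighborhood of the saddle unchanged. It changes $V$ little in $C^1$ and $b_j$ little in $L^1$, so these properties persist. Hence $K$ is of exact order $\epsilon^2/|\ln\epsilon|$ in a geometric sequence of energy windows.

## IV. Summary and discussion

We have shown that ballistic transport near the delocalization transition is at most of order $\epsilon^m/|\ln\epsilon|$, and that this order is attained on explicit sets of energies. For the two-particle system of [6], the result holds with the original truncated force. The mean jump frequency is proportional to $\epsilon$, whereas on the islands it is of order $1/|\ln\epsilon|$. The islands occur in the stable windows of the straight motion and also in part of every unstable window.

With more degrees of freedom, the tori that we construct occupy a smaller part of the energy surface, of order $\epsilon^m|\ln\epsilon|$. Their share of the flux nevertheless stays bounded below as $\epsilon\to0$, and they make the diffusion constant infinite. When there are several incommensurate transverse frequencies, the windows are quasi-periodic in $\ln\epsilon$.

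Outside the stated sets of phases we have only the upper bound, so we do not prove normal diffusion at any energy. The constants in Theorem 3 depend on $N$, and the purely sinusoidal substrate is excluded. The four- and sixteen-particle boxes of [6] are not covered, and whether their simultaneous jumps can lie on invariant tori remains open.
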